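\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\air}{\mathrm{air}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\title{On hollow-core fibres without confinement loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

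\begin{abstract}
We study Maxwell's equations in a dielectric fibre of finite diameter, for frequencies $\omega$ and propagation constants $k$ on or above the light line of its hollow core. If the cladding has finitely many holes, every wave above this line leaks, even when the cladding is cut from a crystal with a band gap. We prove that the leakage can be removed altogether. For any two distinct isotropic dielectrics and any such $(\omega,k)$ with $k\ne0$, there is a fibre with a mode that vanishes identically outside it. Its holes are disjoint circular cylinders which accumulate only on the outer surface. The thickness of the cladding is bounded independently of the core radius $R$, and all but a fraction $O(1/R)$ of the energy lies in the core. A continuous permittivity can achieve the same. Hence unique continuation fails for isotropic Maxwell systems whose coefficient depends on only two variables, and photonic crystal fibres can have flat bands. The effect is due to the coupling of the two polarisations. It is impossible for $k=0$, and in a given fibre it occurs only at isolated pairs $(\omega,k)$.
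\end{abstract}

\section{Problem formulation and main result}

Let a dielectric be invariant in the $y_3$ direction, with constant permeability $\mu>0$ and a scalar permittivity $\epsilon(y)$, $y=(y_1,y_2)$, lying between two positive constants. A wave $\ee^{\ii(ky_3-\omega t)}(E,H)(y)$, with $\omega>0$ and $k\in\RR$, satisfies Maxwell's equations if
\begin{equation}\label{maxwell}
\curl_kE=\ii\omega\mu H,\qquad \curl_kH=-\ii\omega\epsilon E,\qquad \curl_k:=(\partial_1,\partial_2,\ii k)\times{}.
\end{equation}
A \emph{mode} is a non-zero distributional solution $U=(E,H)\in L^2(\RR^2;\CC^6)$.

A hollow-core photonic crystal fibre \cite{Cregan} is made of `glass' and `air', with permittivities $\epsilon_0>\epsilon_1>0$, and is meant to carry light in an air core. This requires $(\omega,k)$ to lie on or above the light line of air:
\begin{equation}\label{cone}
0<k\le\omega(\epsilon_1\mu)^{1/2}.
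\end{equation}
Band gaps of a periodic cladding near this line are studied in \cite{CKS,CK}. A gap confines light to a defect if the cladding is infinite, cf.\ \cite{KO}. For a fibre of finite diameter, however, $\epsilon$ equals a constant not less than $\epsilon_1$ outside a disc. If the last inequality in \eqref{cone} is strict, Rellich's lemma forces a mode to vanish outside that disc. If there are finitely many holes, unique continuation then makes it vanish everywhere. Such fibres therefore carry only leaky waves, whose attenuation is called the confinement loss \cite{White}. (See \cite{BB,JP} for the spectral theory of fibres, and \cite{Hsu} for the corresponding non-existence principle for bound states in compact structures.) We shall show that neither a finite diameter nor a low contrast makes this loss unavoidable.

We measure lengths in units of $1/k$, replace $H$ by $\omega\mu H/k$, and set $a_i:=\omega^2\mu\epsilon_i/k^2$. Then \eqref{cone} reads
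\[
a_0>a_1\ge1 .
\]
Anisotropic materials will be needed at an intermediate stage. A \emph{medium} is a pair $(A,a)$, where $A(y)$ is a measurable real symmetric $2\times2$ matrix with $a_1I\le A\le a_0I$, and $a(y)\in[a_1,a_0]$ is a measurable function. These are the transverse and axial permittivities, and the equations become
\begin{equation}\label{maxwell2}
\curl_1E=\ii H,\qquad \curl_1H=-\ii\diag(A,a)E .
\end{equation}
System \eqref{maxwell} is the case $A=aI$, $a=\omega^2\mu\epsilon/k^2$.

Write $z^\perp=(-z_2,z_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl z=\partial_1z_2-\partial_2z_1$. To a plane vector field $z$ we associate
\begin{equation}\label{fields}
w=a^{-1}\dv z,\qquad b=\curl z,\qquad e=z+\nabla w,\qquad d=z-\nabla^\perp b,
\end{equation}
and write $e[z]$, $d[z]$, etc.\ when necessary. We call $z$ a \emph{solution} for the medium $(A,a)$ if $z,w,b\in H^1_{\rm loc}$ and
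\begin{equation}\label{law}
d=Ae .
\end{equation}
Solutions are real unless stated otherwise. Since
$\curl_1(e,\ii w)=(\ii z^\perp,b)$ and $\curl_1(\ii z^\perp,b)=(d,\ii aw)$,
every solution gives a field
\[
E[z]=(e,\ii w),\qquad H[z]=(z^\perp,-\ii b)
\]
satisfying \eqref{maxwell2}. In air, \eqref{law} is the equation $\Delta z+(a_1-1)z=0$. The field $U^\air$ of a non-zero real solution $z^\air$ of this equation in $\RR^2$ will be called a \emph{beam}.

Let $r=|y|$ and $B_R=\{r<R\}$. A \emph{holey fibre} with core radius $R$ and outer radius $R_\infty$ is the following isotropic medium. The core $B_R$ is air. The annulus $R<r<R_\infty$ is glass, except for countably many discs of air, the \emph{holes}. Their closures are disjoint and lie in the annulus, and only finitely many of them meet $B_{R'}$ if $R'<R_\infty$. For $r>R_\infty$ the permittivity is a constant, whose value is irrelevant below. Our main result is as follows.

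\begin{thm}\label{main}
Let $a_0>a_1\ge1$. There are constants $R_0,L,C$, locally uniform in $(a_0,a_1)$, with the following property. For every $R\ge R_0$ and every beam $U^\air$ there exist a holey fibre, with core radius $R$ and outer radius $R_\infty\le R+L$, and a mode $U$ of this fibre such that
\[
U=0\quad\text{for } r>R_\infty
\]
and
\begin{equation}\label{mainest}
\norm{U-\mathbf 1_{B_R}U^\air}_{L^2(\RR^2)}^2\le CR\sup_{|r-R|\le2}|U^\air|^2 .
\end{equation}
\end{thm}

The jumps of the permittivity are not essential.

\begin{thm}\label{graded}
Theorem \ref{main} remains true if the holey fibre is replaced by a continuous scalar permittivity with values in $[\epsilon_1,\epsilon_0]$, which equals $\epsilon_1$ for $r\le R$ and for $r\ge R_\infty+1$, and is smooth away from the circle $r=R_\infty$.
\end{thm}

On the other hand, the condition $k\ne0$ is necessary, and no fibre can have such modes along an arc of a dispersion curve.

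\begin{thm}\label{isolated}
Let $\epsilon$ be measurable, bounded between positive constants, and constant outside a disc. Let $\Sigma$ be the set of $(\omega,k)\in(0,\infty)\times\RR$ for which \eqref{maxwell} has a compactly supported mode. Then $\Sigma$ contains no point with $k=0$, and has no accumulation point in $(0,\infty)\times\RR$.
\end{thm}

Placing several fibres side by side, we see that $\Sigma$ can contain any finite set of pairs satisfying \eqref{cone}.

\begin{rem}
Bound states above the light line have been predicted in fibres that are modulated along the axis \cite{Gao}. Compactly supported Maxwell fields were constructed by Demchenko \cite{Dem} for anisotropic H\"older coefficients in three dimensions. The idea of passing a solution on to ever faster decaying harmonics, which we use in Section \ref{secclad}, is due to Pli\'s \cite{Plis}; see also \cite{Miller,KLP}. Those scalar examples need two tangential variables, and have no planar analogue \cite{Ale}. A fibre has only one tangential variable in its cross-section. Our point is that for $k\ne0$ the second polarisation can replace the missing one. The passage to two isotropic phases in Section \ref{secholes} relies on the $G$-closure theorem of Lurie--Cherkaev and Murat--Tartar, see \cite{Allaire}, and is similar in spirit to convex integration, cf.\ \cite{AFS}.
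\end{rem}

\begin{cor}
For every $R\ge R_0$ (with $R_0$ increased if necessary), the fibre in Theorem \ref{main} can be chosen so that the fraction of the energy of $U$ outside the core is at most $C/R$.
\end{cor}
\begin{proof}
Take $z^\air=(J_0(k_\perp r),0)$, where $k_\perp^2=a_1-1$. Then $|U^\air|^2\le C(1+k_\perp r)^{-1}$, while
\[
\int_{B_R}|z^\air|^2=\pi R^2(J_0^2+J_1^2)(k_\perp R)\ge cR^2(1+k_\perp R)^{-1}.
\]
So the right-hand side of \eqref{mainest} is at most $CR^{-1}\norm{U^\air}^2_{L^2(B_R)}$.
\end{proof}

The constants are uniform up to the light line $a_1=1$. One may therefore let $k_\perp R$ be the first zero of $J_0$, which gives the usual profile of the fundamental core mode.

The holes in Theorem \ref{main} necessarily become arbitrarily small. The next statement shows what survives with finitely many: there is no bound on the lifetime of a core wave in terms of the contrast and the diameter.

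\begin{cor}
Let $U$ be as in Theorem \ref{main}, and let $T,\eta>0$. One can fill all but finitely many holes with glass so that the time-dependent Maxwell system has a charge-free solution $\ee^{\ii ky_3}\widetilde U(t,y)$ with $\norm{\widetilde U(t)-\ee^{-\ii\omega t}U}_{L^2(\RR^2)}\le\eta$ for $|t|\le T$.
\end{cor}
\begin{proof}
Let $\epsilon'$ be the new permittivity. The number $\eta'=\norm{(\epsilon-\epsilon')E}_{L^2}$ can be made arbitrarily small. In the new fibre, $\ee^{-\ii\omega t}U$ solves Maxwell's equations with a current of norm $O(\eta')$. As initial data take $U$, with the $\epsilon'$-orthogonal projection of $E$ onto gradients removed. That projection is $O(\eta')$, because $\epsilon E$ is orthogonal to gradients. Conservation of energy and Duhamel's formula give an error at most $C(1+T)\eta'$.
\end{proof}

\begin{cor}
For any $\epsilon_0>\epsilon_1>0$ and any $(\omega,k)$ satisfying \eqref{cone}, there is a doubly periodic arrangement of disjoint circular air holes in glass, infinitely many per cell, for which \eqref{maxwell} has a non-zero $\theta$-quasiperiodic solution for every $\theta\in[0,1)^2$. Thus, at this $k$, the crystal has a flat band.
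\end{cor}
\begin{proof}
Repeat the fibre with a period $\ell>2R_\infty$, and take $\sum_{n\in\ZZ^2}\ee^{2\pi\ii\theta\cdot n}U(y-\ell n)$.
\end{proof}

In Sections \ref{secexact} and \ref{secclad} we construct a compactly supported mode for an anisotropic cladding. In Section \ref{secholes} we replace this cladding by glass and holes, which proves Theorem \ref{main}. Theorems \ref{graded} and \ref{isolated} are proved in Section \ref{secfurther}. The facts that we quote about homogenisation and unique continuation are stated in the Appendix.

\section{Homogenised media and some exact solutions}\label{secexact}

Here we describe the anisotropic media at our disposal, and a family of explicit solutions in them.

If a mixture of $a_0$ and $a_1$ has arithmetic mean $a\in(a_1,a_0)$, its harmonic mean is $a^*=a_0a_1/(a_0+a_1-a)\in(a_1,a)$. The function $\mm(a)=(a+a^*)/2$ is an increasing diffeomorphism of $(a_1,a_0)$. Let $\G$ be the set of pairs $(A,a)$, $a_1<a<a_0$, such that the eigenvalues $\alpha,\beta$ of $A$ lie in $(a^*,a)$ and
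\begin{equation}\label{gclosure}
\frac1{|\alpha-a_i|}+\frac1{|\beta-a_i|}<\frac1{|a^*-a_i|}+\frac1{|a-a_i|},\qquad i=0,1.
\end{equation}
These conditions are open jointly in $(A,a,a_0,a_1)$. Media with values in $\G$ are homogenised limits of glass with holes, see Lemma \ref{holes}. Since $t\mapsto|t-a_i|^{-1}$ is strictly convex on $[a^*,a]$,
\begin{equation}\label{segment}
\alpha,\beta<a\ \text{ and }\ \alpha+\beta=2\mm(a)\quad\Longrightarrow\quad(\diag(\alpha,\beta),a)\in\G .
\end{equation}

A small error in \eqref{law} can be repaired wherever $e\ne0$. Indeed, if $\xi=d-Ae$, then the symmetric matrix
\begin{equation}\label{repair}
\widetilde A=A+\frac{\xi\otimes e+e\otimes\xi}{|e|^2}-\frac{(\xi\cdot e)\,e\otimes e}{|e|^4}
\quad\text{satisfies}\quad \widetilde Ae=d,\quad \norm{\widetilde A-A}\le\frac{3|\xi|}{|e|}.
\end{equation}
It is smooth if $A,e,d$ are smooth, and equals $A$ where $\xi=0$.

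We use the conformal coordinates
\[
x=R\log(r/R),\qquad \tau=R\arg y,\qquad |dy|^2=\Omega\,(dx^2+d\tau^2),\qquad\Omega=\ee^{2x/R}.
\]
Vector fields are written as one-forms, that is, through their polar components multiplied by $\Omega^{1/2}$. The matrix $A$ is written in the polar frame. Then \eqref{fields} and \eqref{law} keep their form, except that
\[
w=(a\Omega)^{-1}(\partial_xz_1+\partial_\tau z_2),\qquad b=\Omega^{-1}(\partial_xz_2-\partial_\tau z_1).
\]
In the cladding we shall always have $R\ge1$ and $1\le\Omega\le2$. Let $|z|_2$ be the pointwise sum of the absolute values of all $(x,\tau)$-derivatives of $z$ of order at most two. For constant $a$ we have $|e[z]|+|d[z]|\le C|z|_2$, with $C$ independent of $R$.

Let $n\in R^{-1}\NN$, let $\rho,u$ be smooth positive functions of $x$, and let $a$ depend on $x$ only. Put
\begin{equation}\label{fgp}
h=\frac{\Omega}{n^2},\qquad f=1-ah(1-\rho),\qquad g=1-h(u-1),\qquad p=h(u-1)(1-\rho).
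\end{equation}
A \emph{harmonic} of frequency $n$ with \emph{controls} $(\rho,u)$ is a field
\begin{equation}\label{harmonic}
z=\big(Z_1(x)\cos n\tau,\ Z_2(x)\sin n\tau\big),\qquad Z_1'=-nfZ_2,\quad Z_2'=-ngZ_1 .
\end{equation}

\begin{lem}\label{lemharm}
\begin{enumerate}[(i)]
\item A harmonic satisfies $nw=(1-\rho)Z_2\cos n\tau$, $nb=(u-1)Z_1\sin n\tau$, and
\begin{equation}\label{ed}
\begin{aligned}
e&=\Big(\big[(\rho+p)Z_1-\rho'Z_2/n\big]\cos n\tau,\ \ \rho Z_2\sin n\tau\Big),\\
d&=\Big(uZ_1\cos n\tau,\ \ \big[(u-ap)Z_2-u'Z_1/n\big]\sin n\tau\Big).
\end{aligned}
\end{equation}
Hence, with $q=Z_1/Z_2$, it is a solution for $A=\diag(\alpha,\beta)$, where
\begin{equation}\label{alphabeta}
\alpha=\frac{u}{\rho+p-\rho'/(nq)},\qquad \beta=\frac{u-ap-u'q/n}{\rho},
\end{equation}
whenever these expressions define a medium. A term containing the derivative of a locally constant control is read as zero.
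\item Suppose $0<c_1\le f,g\le c_2$ on a compact interval. Then there is a harmonic on this interval with $Z_1,Z_2>0$ and $c_1/c_2\le q^2\le c_2/c_1$. For any constant $c>0$, the function $V=Z_1+cZ_2$ satisfies
\begin{equation}\label{rate}
n\min\{f/c,\,cg\}\le-V'/V\le n\max\{f/c,\,cg\}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $Z_1'+nZ_2=nah(1-\rho)Z_2$ and $Z_2'+nZ_1=nh(u-1)Z_1$. This gives $w$ and $b$, and then $e_2=z_2+\partial_\tau w$ and $d_1=z_1+\partial_\tau b$. The amplitudes of $e_1=z_1+\partial_xw$ and $d_2=z_2-\partial_xb$ are
\[
\big(1-(1-\rho)g\big)Z_1-\rho'Z_2/n\quad\text{and}\quad \big(1+(u-1)f\big)Z_2-u'Z_1/n .
\]
Finally, $1-(1-\rho)g=\rho+p$ and $1+(u-1)f=u-ap$.

(ii) Solve $q'=n(gq^2-f)$ backwards, starting from $q=1$ at the right end. The stated range of $q$ is invariant in this direction. Then solve $Z_2'=-ngqZ_2$ with a positive initial value and set $Z_1=qZ_2$. Estimate \eqref{rate} follows from $-V'=n\big[(cg)Z_1+(f/c)\,cZ_2\big]$.
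\end{proof}

If $f$ and $g$ are close to constants $f_0$ and $g_0$, we take $c=(f_0/g_0)^{1/2}$. The decay rate of $V$ is then close to $n(f_0g_0)^{1/2}$, however long the interval is.

We now fix a constant $a\in(a_1,a_0)$ and put $m=\mm(a)$, so that $1<m<a$. By \eqref{segment} there is $\delta>0$ such that $(A,a)\in\G$ whenever $\norm{A-mI}\le\delta$.

Consider constant controls $(\rho,m\rho)$. Then $p=-h\rho\,G(\rho)$, where
\[
G(\rho)=\frac{(m\rho-1)(\rho-1)}{\rho}=m\rho+\frac1\rho-1-m .
\]
For $\sigma\ge0$, the equation $G(\rho)=\sigma n^2$ has two positive roots
\[
\rho_-(n)\le1/m<1\le\rho_+(n),\qquad \rho_-\rho_+=1/m .
\]
We call the corresponding controls the \emph{slow} and the \emph{fast} state for $\sigma$. By \eqref{alphabeta}, a harmonic in either state is a solution for
\begin{equation}\label{Asigma}
A_\sigma=\diag\Big(\frac m{1-\sigma\Omega},\ m+a\sigma\Omega\Big).
\end{equation}
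This matrix does not depend on $n$, so harmonics of different frequencies can be added without any error.

For $\sigma=0$ we have $A_0=mI$. The fast state $(1,m)$ is then transverse electric ($w=0$), and the slow state $(1/m,1)$ is transverse magnetic ($b=0$). At $\Omega=1$ their squared decay rates $n^2fg$ are
\begin{equation}\label{TETM}
\lambda_+(n)^2=n^2+1-m,\qquad\lambda_-(n)^2=n^2-a+a/m ,
\end{equation}
and $\lambda_+^2-\lambda_-^2=\Gamma:=(a-m)(1-1/m)>0$.

The next lemma exchanges a solution for one that decays more slowly. No cut-off is used where the two are comparable, since their combined electric field may vanish there.

\begin{lem}[Exchange]\label{exchange}
Let $z,\tilde z$ be smooth solutions on an annulus $\{x\in W\}$ for the same smooth medium $(A,a)$, with $\norm{A-mI}\le\delta/2$. Suppose that there are constants $K\ge1$, $\gamma>0$ and positive functions $V(x),\widetilde V(x)$ such that
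\[
|z|_2\le KV,\quad|e[z]|\ge V/K,\qquad|\tilde z|_2\le K\widetilde V,\quad|e[\tilde z]|\ge\widetilde V/K,\qquad\big(\log(\widetilde V/V)\big)'\ge\gamma .
\]
Multiply $\tilde z$ and $\widetilde V$ by a constant so that $V=\widetilde V$ at the midpoint of $W$. There is $C_0=C_0(a,m,\delta)$ such that, if
\[
|W|\ge C_0\gamma^{-1}\log\big(2K(1+\gamma)\big),
\]
then there is a smooth solution $\hat z$ for a smooth medium $(\widetilde A,a)$ with $\norm{\widetilde A-mI}\le\delta$. It equals $z$ near the left end of $W$ and $\tilde z$ near the right end, $\widetilde A=A$ near both ends, and $|\hat z|_2\le CK(1+\gamma)^2(V+\widetilde V)$.
\end{lem}
\begin{proof}
Set $\hat z=\chi z+\tilde\chi\tilde z$. Here $\tilde\chi(x)$ rises from $0$ to $1$ inside the initial subinterval of length $1/\gamma$, and $\chi(x)$ falls from $1$ to $0$ inside the final one. Between these subintervals $\hat z=z+\tilde z$ is a solution for $A$. On the initial one $\widetilde V\le\ee^{1-\gamma|W|/2}V$, so
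\[
|\tilde\chi\tilde z|_2\le CK(1+\gamma)^2\widetilde V\le CK^2(1+\gamma)^2\ee^{-\gamma|W|/2}\,|e[z]| .
\]
The factor multiplying $|e[z]|$ is as small as we wish if $C_0$ is large. Hence \eqref{repair} applies and changes $A$ by at most $\delta/2$. The final subinterval is treated in the same way.
\end{proof}

\section{A homogenised cladding with a compactly supported mode}\label{secclad}

The aim of this section is the following result.

\begin{thm}\label{clad}
There are positive constants $R_0,X,C$ and $\eta_0\le1/2$, locally uniform in $(a_0,a_1)$, such that for every $R\ge R_0$ there exist a medium and a solution $z$ in $\RR^2$ with the following properties.
\begin{enumerate}[(i)]
\item The medium is air for $x<0$. For $0\le x<X$ the medium and $z$ are smooth, and the medium takes values in $\G$. For $x\ge X$ one has $z=0$.
\item The field $e[z]$ has no zeros on a sequence of circles $x=x_j$, $x_j\uparrow X$.
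\item For $0\le x\le\eta_0$ the medium is $(mI,a)$ and $|e[z]|\ge1/C$. Moreover, $\norm{H[z]}_{L^2}^2\le CR$.
\end{enumerate}
\end{thm}

We shall alternate two operations. In a \emph{window}, a fast harmonic is exchanged for a slow harmonic of somewhat higher frequency. In a \emph{passage}, the controls of the new harmonic are moved from the slow state to the fast one. The frequencies grow to infinity over a finite distance, and the solution dies out. Three lemmas are needed: one to start the process, one for bounded frequencies, and one for large frequencies.

\subsection{Leaving the core}

Fix $\nu_0>0$ with $a-1<\nu_0^2<a_0-1$, and put $\lambda=\lambda_+(\nu_0)$. Then $\lambda>\lambda_-(\nu_0)>0$.

\begin{lem}\label{start}
There are $X_0,\eta_0,C>0$ such that the following holds for each $\ell>0$ and all sufficiently large $R$, with $n=\lceil R\nu_0\rceil/R$. In the disc $x\le X_0+\ell$ there are a medium and a solution $z$ which satisfy there the requirements (i) and (iii) of Theorem \ref{clad}. For $X_0\le x\le X_0+\ell$ the medium is $(mI,a)$, and $z$ is a harmonic of frequency $n$ with controls $(1,m)$ such that
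\[
|z|_2\le C\ee^{-\lambda x},\qquad|e[z]|\ge C^{-1}\ee^{-\lambda x}.
\]
\end{lem}
\begin{proof}
As $R\to\infty$, we have $h\to\nu_0^{-2}$ in $C^1$ on each fixed interval. So, for fixed controls and bounded initial data, solutions $Z$ of \eqref{harmonic} differ by $o(1)$ in $C^2$ from those of the \emph{limit system}, in which $\Omega=1$ and $n=\nu_0$. All strict inequalities below therefore need to be checked only for the limit system.

\textit{Step 1: the core.} For $x\le0$ take the harmonic with controls $(1,a_1)$ which is regular at the origin. Thus $Z_1$ is a multiple of $J_{nR}(r\sqrt{a_1-1})$, or of $r^{nR}$ if $a_1=1$, and $z=-n^{-1}\nabla^\perp(Z_1\sin n\tau)$. It is a solution in air. We have
\[
Z_1''=\big(n^2-(a_1-1)\Omega\big)Z_1,\qquad 0<\Omega\le1,\qquad Z_1'/Z_1\to n\ \text{ as }x\to-\infty .
\]
The Riccati equation for $Z_1'/Z_1$ gives $(n^2+1-a_1)^{1/2}\le Z_1'/Z_1\le n$. We may thus normalise so that $Z(0)=(1,-\zeta)$ with $1/C\le\zeta\le1$. The field decays exponentially as $x\to-\infty$, whence $\norm{H[z]}_{L^2(B_R)}^2\le CR$.

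\textit{Step 2: crossing the interface.} For $x\ge0$ continue $z$ as $z^++z^-$, where $z^+$ and $z^-$ are the harmonics with controls $(1,m)$ and $(1/m,1)$ and with
\[
Z^+(0)=\Big(\frac{a_1-1}{m-1},\,-\zeta\Big),\qquad Z^-(0)=\Big(\frac{m-a_1}{m-1},\,0\Big).
\]
By Lemma \ref{lemharm}(i), $z$, $w$ and $b$ are continuous at $x=0$. So $z$ is a solution for the medium which equals $(mI,a)$ for $x>0$. At $x=0+$ we find $e=\big((a_1/m)\cos n\tau,-\zeta\sin n\tau\big)$, which gives the lower bound in (iii).

In the limit system,
\begin{equation}\label{growth}
Z^++Z^-=c\,\ee^{\lambda x}(1,-\lambda/\nu_0)+O\big(\ee^{\lambda_-(\nu_0)x}\big),\qquad
c=\frac12\Big(\frac{a_1-1}{m-1}+\frac{\nu_0\zeta}{\lambda}\Big)\in[1/C,C],
\end{equation}
and this may be differentiated twice. Let $z^\flat$ be the harmonic with controls $(1,m)$ and $Z^\flat(0)=c(1,-\lambda/\nu_0)$. On an interval $[X_1,X_1+1]$ we cut off the difference $z^++z^--z^\flat$. If $X_1$ is a large constant, then \eqref{growth} shows that \eqref{repair} corrects the error with $\norm{\widetilde A-mI}\le\delta$. From then on $z=z^\flat$.

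\textit{Step 3: from growth to decay.} Let $\Theta$ be smooth, odd and non-increasing, with $\Theta(t)=-t$ near $0$ and $\Theta(t)=-\lambda$ for large $t$. Let $\psi(t)$ be the product of $t-\tan t$ and a non-negative even cut-off function which is supported in $(-1,1)$ and equals $1$ near $0$. For small $s>0$ put
\[
\kappa(x)=\Theta(s^2x)+s\,\psi(sx),\qquad u=1+\nu_0^2-\kappa^2-\kappa' .
\]
Near $x=0$, the only zero of $\kappa$, we have $\kappa=-s\tan sx$, so $u$ is constant there. For large $|x|$ we have $\kappa=-\lambda\operatorname{sgn}x$ and $u=m$.

The two terms of $\kappa$ never have opposite signs, and $|\kappa|\le\lambda$ for small $s$. Also $|\Theta''|\le C|\Theta|$ and $|\psi''(t)|\le C|t|$. Hence $|\kappa'|\le Cs^2$ and $|\kappa''|\le Cs^2|\kappa|$, and therefore
\begin{equation}\label{ring}
m-Cs^2\le u\le1+\nu_0^2+Cs^2,\qquad|u'|\le Cs^2|\kappa| .
\end{equation}
For small $s$ the values of $u$ lie in a fixed compact subset of $(a_1,a_0)$.

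Translate $\kappa$ and $u$ so that $\kappa=\lambda$ on $[0,X_1+2]$, and choose $X_0$ so that $\kappa=-\lambda$ for $x\ge X_0-1$. Continue $z^\flat$ as the harmonic with controls $(1,u)$. By \eqref{alphabeta} it is a solution for
\[
A=\diag\big(u,\ u+u'Z_1/Z_1'\big).
\]
Since $\dv z^\flat=0$, the axial permittivity can be chosen freely, and we take it to be $\mm^{-1}(u)$. By \eqref{segment}, $(uI,\mm^{-1}(u))\in\G$.

In the limit system $Z_1=c\exp\int_0^x\kappa$, so $Z_1'/Z_1=\kappa$, which has no zeros on the support of $u'$. By \eqref{ring}, $A=uI+O(s^2)$. We fix $s$ so small that the medium stays in a compact subset of $\G$. For $x\ge X_0$ the limit solution is a positive multiple of $\ee^{-\lambda x}(1,\lambda/\nu_0)$, with a factor bounded above and below. This gives the remaining estimates.
\end{proof}

\subsection{Bounded frequencies}

The following lemma joins the slow and the fast state for $\sigma=0$ by a path of admissible controls.

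\begin{lem}\label{path}
Let $\nu^2>a-1$ and put $h=\nu^{-2}$ in \eqref{fgp}. There is a smooth function $u(\rho)\ge1$ on $[1/m,1]$, with $u(1/m)=1$ and $u(1)=m$, along which $f,g>0$ and
\[
(\diag(\alpha_0,\beta_0),a)\in\G,\qquad\text{where}\quad\alpha_0=\frac u{\rho+p},\quad\beta_0=\frac{u-ap}\rho .
\]
\end{lem}
\begin{proof}
For $1/m\le\rho\le1$ the number $f$ does not depend on $u$, and $f\ge1-h(a-a/m)>0$. Put $S=a\rho-1-f(u-1)$. Then
\[
a-\alpha_0=\frac S{\rho+p},\qquad a-\beta_0=\frac S\rho .
\]
For fixed $\rho$, the sum of these two expressions has a strictly negative $u$-derivative on the interval $1\le u\le1+(a\rho-1)/f$. It decreases there from $2(a-1/\rho)\ge2(a-m)$ to $0$. Hence it equals $2(a-m)$ at exactly one point $u(\rho)$, and $u(\rho)$ is smooth by the implicit function theorem. Substitution shows that $u(1/m)=1$ and $u(1)=m$.

Along this path $\alpha_0,\beta_0<a$ and $\alpha_0+\beta_0=2m$, so \eqref{segment} applies. Finally, multiplying out gives $fg=1+h\big(1-a+\rho(a-\beta_0)\big)>0$.
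\end{proof}

\subsection{Large frequencies}

For large $n$ the rates \eqref{TETM} differ only by $O(1/n)$, which is too little for a cladding of finite thickness. Taking $\sigma>0$ makes the difference proportional to $n$.

\begin{lem}\label{high}
There are $\sigma>0$, $\Lambda>1$, $C_1\ge4$ and $\nu_*$, depending only on $a,m,\delta$, with the following properties. Let $\nu\ge\nu_*$, $0\le n-\nu\le1$, $0\le\tilde n-\Lambda^{1/2}\nu\le1$ and $\ell(\nu)=C_1\nu^{-1}\log\nu$.
\begin{enumerate}[(i)]
\item If $\rho_-(n)\le\rho\le\rho_+(n)$ and $u=m\rho$, then $1/2\le f,g\le2$.
\item Any two values in $[\rho_-(n),\rho_+(n)]$ can be joined, on an interval of length $\ell(\nu)$, by a smooth monotone function $\rho(x)$, constant near the ends, with the following property. Every harmonic with controls $(\rho,m\rho)$, $Z_2>0$ and $1/2\le q\le2$ is a solution for a matrix $A$ with $\norm{A-mI}\le\delta/2$, and $|z|_2\le Cn^2(Z_1+Z_2)$.
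\item Let $z$ be a fast harmonic of frequency $n$ and $\tilde z$ a slow harmonic of frequency $\tilde n$, both for $\sigma$, with $Z_2>0$ and $1/2\le q\le2$. Then Lemma \ref{exchange} applies to them on an interval of length $\ell(\nu)$. One can take $K\le C\nu^2$, $\gamma\le C\nu$, and $V,\widetilde V$ of the form $Z_1+cZ_2$ with $1/2\le c\le2$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $a>m$, for small $\sigma>0$ we have
\[
\Lambda^2:=\min_{1\le\Omega\le2}(1+\sigma\Omega a/m)(1-\sigma\Omega)>1 .
\]
For fixed $\sigma$ and large $n$, $\rho_+=\sigma n^2/m+O(1)$, and $-(\sqrt m-1)^2\le G\le\sigma n^2$ on $[\rho_-,\rho_+]$. So on this interval $|hG|\le2\sigma$ and $f,g=1+O(\sigma)$. This proves (i).

As $\log(\rho_+/\rho_-)=O(\log n)$, the function in (ii) can be chosen with $|\rho'|\le\sigma n\rho$ if $C_1$ is large. Then \eqref{alphabeta} gives
\[
\alpha=\frac m{1-hG-\rho'/(nq\rho)}=m+O(\sigma),\qquad\beta=m+ahG-\frac{mq\rho'}{n\rho}=m+O(\sigma).
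\]
Also $f',g'=O(n)$, which bounds $|z|_2$. We fix $\sigma$ so small that (i) and (ii) hold. In particular $\norm{A_\sigma-mI}\le\delta/2$.

In (iii), both harmonics are solutions for $A_\sigma$. For the slow one, $f,g=1+O(\nu^{-2})$. For the fast one,
\[
f=1+\sigma\Omega a/m+O(\nu^{-2}),\qquad g=1-\sigma\Omega+O(\nu^{-2}).
\]
For each of them take $c=(f/g)^{1/2}$, evaluated at the left end of the interval. Since $|\Omega'|\le4$ and $\ell(\nu)\to0$, estimate \eqref{rate} gives
\[
-V'/V\ge(\Lambda-o(1))\nu,\qquad-\widetilde V'/\widetilde V\le(\Lambda^{1/2}+o(1))\nu\qquad(\nu\to\infty).
\]
We may therefore take $\gamma=(\Lambda-\Lambda^{1/2})\nu/2$. By \eqref{ed}, the amplitudes of $e$ are $(1-\sigma\Omega)\rho Z_1$ and $\rho Z_2$, and $\rho\ge1/(C\nu^2)$ in both states. So we may take $K=C\nu^2$. Lemma \ref{exchange} then requires a length $O(\nu^{-1}\log\nu)$. We fix first $C_1$ and then $\nu_*$.
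\end{proof}

\begin{proof}[Proof of Theorem \ref{clad}]
\textit{Step 1: the layout.} Starting from $\nu_0$, put $\nu_{j+1}^2=\nu_j^2+\Gamma/2$ until an index $j_*\ge1$ with $\nu_{j_*}\ge\nu_*$ is reached. For $j\ge j_*$ put $\nu_{j+1}=\Lambda^{1/2}\nu_j$. Let $n_j=\lceil R\nu_j\rceil/R$. Let $\sigma_j=0$ for $j<j_*$ and $\sigma_j=\sigma$ for $j\ge j_*$. We divide the cladding into consecutive intervals
\[
[0,X_0],\ W_0,\ P_1,\ W_1,\ P_2,\ W_2,\ \dots
\]
On $[0,X_0]\cup W_0$ we use the solution $z^{(0)}$ of Lemma \ref{start}.

For $j\ge1$ we prescribe controls for a harmonic $z^{(j)}$ of frequency $n_j$ on $W_{j-1}\cup P_j\cup W_j$. On the window $W_{j-1}$ they are the slow state for $\sigma_{j-1}$. On the window $W_j$ they are the fast state for $\sigma_j$. On the passage $P_j$ they are given by Lemma \ref{high}(ii) if $j\ge j_*$; this is possible also for $j=j_*$, since $1/m\in[\rho_-,\rho_+]$. If $j<j_*$, they run along the path of Lemma \ref{path} for $\nu=\nu_j$, are constant near the ends, and have derivatives $O(1/|P_j|)$.

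Assume for now that $\Omega-1$ and $1/R$ are small. Then, for each $j\ge1$, the functions $f,g$ lie between positive constants which do not depend on the lengths of the intervals. For $j\ge j_*$ these constants are $1/2$ and $2$. We take $z^{(j)}$ from Lemma \ref{lemharm}(ii), so the bounds on $q$ do not depend on the lengths either.

\textit{Step 2: the lengths.} For $1\le j<j_*$, formula \eqref{alphabeta} shows that on $P_j$ the pair $(\alpha,\beta)$ differs from the pair $(\alpha_0,\beta_0)$ of Lemma \ref{path} by $O(|P_j|^{-1}+|\Omega-1|+R^{-1})$. We fix $|P_j|$ so large that the medium stays in a compact subset of $\G$.

For $0\le j<j_*$, both $z^{(j)}$ and $z^{(j+1)}$ are solutions on $W_j$ for $(mI,a)$, and
\[
\lambda_+(\nu_j)^2-\lambda_-(\nu_{j+1})^2=\Gamma/2>0 .
\]
By \eqref{ed} and \eqref{rate}, the hypotheses of Lemma \ref{exchange} hold with $K$ and $\gamma$ independent of $|W_j|$. (For $z^{(0)}$ we use $V=\ee^{-\lambda x}$ and Lemma \ref{start}.) We fix $|W_j|$ as that lemma requires.

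For $j\ge j_*$ we take $|P_j|=|W_j|=\ell(\nu_j)$. All lengths are now fixed independently of $R$. Their sum $X$ is finite, because $\nu_j$ eventually grows geometrically. On $[0,X]$ we have $1\le\Omega\le\ee^{2X/R}$. So the finitely many smallness assumptions made above, and Lemma \ref{start} with $\ell=|W_0|$, hold for all $R\ge R_0$ if $R_0$ is large.

Apply Lemma \ref{exchange} on $W_0,W_1,\dots$ in turn, rescaling each new harmonic as it prescribes. We obtain a solution $z$ for $x<X$. For $0\le x<X$ its medium is smooth and lies in a compact subset of $\G$ independent of $R$. On each passage both amplitudes of $e$ are positive, which gives (ii).

\textit{Step 3: the outer circle.} For $j\ge j_*$, let $N_j$ be the value of $Z_1+Z_2$ for the rescaled $z^{(j)}$ at the midpoint of $W_j$. At that point the same quantity for $z^{(j+1)}$ is at most $4N_j$. By \eqref{rate} with $c=1$, the sum $Z_1+Z_2$ for $z^{(j)}$ decays at a rate between $n_j/2$ and $2n_j$. Since the lengths are $\ell(\nu_j)$, it follows that
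\begin{equation}\label{decay}
N_{j+1}\le4\nu_{j+1}^{-1}N_j,\qquad\text{and}\qquad|z|_2\le\nu_j^{C}N_j\ \text{ on }P_j\cup W_j .
\end{equation}
The number $N_{j_*}$ is bounded uniformly in $R$. Thus $N_j$ decays faster than any power of $\nu_j$, and $|z|_2\to0$ as $x\uparrow X$. The extension of $z$ by zero is of class $C^2$ across $x=X$, so it is a solution in $\RR^2$. Since $|z|_2\le C$ for $0\le x\le X$, we also obtain $\norm{H[z]}_{L^2}^2\le CR$.

\textit{Step 4: uniformity.} Under a small change of $(a_0,a_1)$ with $a_1\ge1$, keep all the choices made above, including $a$, $m$ and the function $\mm$. A compact subset of $\G$ remains in $\G$. Otherwise the phases enter only through Steps 1 and 2 of Lemma \ref{start}, where the estimates are uniform in $a_1$.
\end{proof}

\section{Realisation of the cladding by circular holes}\label{secholes}

We now remove the anisotropy while keeping the support of the mode compact.

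\begin{thm}\label{realise}
Let a medium and a solution $z$ have properties (i) and (ii) of Theorem \ref{clad}, and let $R_\infty=R\ee^{X/R}$. For every $\eta>0$ there are a holey fibre with radii $R,R_\infty$ and a solution $(E,H)\in L^2(\RR^2;\CC^6)$ of \eqref{maxwell2} in this fibre, which vanishes for $r>R_\infty$ and satisfies $\norm{H-H[z]}_{L^2}\le\eta$.
\end{thm}

A single application of homogenisation would give only a small leakage. We shall instead treat one annulus at a time, and absorb each error exactly in the part of the cladding that is still anisotropic. For this we need to know that an individual solution survives homogenisation. A medium in a disc is called \emph{piecewise smooth} if it is smooth up to the boundary on each of the pieces cut out by finitely many disjoint circles lying in the disc.

\begin{lem}\label{stable}
Let $(A,a)$ be a piecewise smooth medium in a disc $B$. Let $z$ be compactly supported, with $z,\curl z\in H^1(\RR^2)$, and be a solution in $B$. Let $(A^i,a^i)$ be media such that, in $B$, $A^i$ $H$-converges to $A$ and $a^i\to a$ weakly-$*$. Then for large $i$ there are solutions $z^i$ in $B$ for $(A^i,a^i)$ such that $(z^i,\curl z^i)\rightharpoonup(z,\curl z)$ in $H^1(B)$.
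\end{lem}
\begin{proof}
\textit{Step 1: an invertible problem.} Embed $\overline B$ and the support of $z$ in a large flat torus $\TT$. On $\TT\setminus B$ replace all the media by the absorbing one with $A^{-1}=(1+\ii)I$ and $a^{-1}=1+\ii$. Let $\V$ be the space of complex vector fields $v\in H^1(\TT)$ with $\curl v\in H^1(\TT)$.

In Fourier series, $v\mapsto d[v]$ multiplies the longitudinal part by $1$ and the transverse part by $1+|\xi|^2$. So it is an isomorphism of $\V$ onto $H(\dv)$, and $\dv d[v]=\dv v$. Define $\LL$ from $\V$ to the antidual $H(\dv)^*$ by
\[
\langle\LL v,\phi\rangle=\int_\TT\big(A^{-1}d[v]-v\big)\cdot\overline\phi+a^{-1}\dv v\,\overline{\dv\phi},
\]
and define $\LL^i$ likewise. On an open set, $\LL v=0$ means $A^{-1}d[v]=v+\nabla w[v]$, that is, $v$ is a complex solution there.

If the term $-v\cdot\overline\phi$ is omitted, the form is coercive in $d[v]$. Hence $\LL$ and $\LL^i$ are Fredholm operators of index zero, and
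\begin{equation}\label{garding}
\norm v_\V\le C\big(\norm{\LL^iv}+\norm v_{L^2}\big)
\end{equation}
with $C$ independent of $i$.

Suppose $\LL v=0$, and take $\phi=d[v]$. The integral $\int v\cdot\overline{d[v]}=\int|v|^2+|\curl v|^2$ is real. Taking imaginary parts, we get $d[v]=0$ and $\dv v=0$ outside $B$. The equation then gives $v=0$ outside $B$, and (U1) of the Appendix gives $v=0$. Thus $\LL$ is invertible.

\textit{Step 2: passage to the limit.} We claim that if $v^i\rightharpoonup v$ in $\V$ and $\LL^iv^i\to F$ strongly, then $\LL v=F$. By the Riesz theorem we can write
$\langle\LL^iv^i,\phi\rangle=\int F_1^i\cdot\overline\phi+F_2^i\,\overline{\dv\phi}$,
where $F_1^i$ and $F_2^i$ converge in $L^2$. The fields $e^i=(A^i)^{-1}d[v^i]$ and $w^i=(a^i)^{-1}\dv v^i$ are bounded in $L^2$, and
\[
\nabla(w^i-F_2^i)=e^i-v^i-F_1^i .
\]
Along a subsequence, $e^i\rightharpoonup e^\infty$ weakly and $w^i\to w^\infty$ strongly in $L^2$. Hence $\dv v=aw^\infty$. Moreover, $\curl e^i=\curl(v^i+F_1^i)$ and $\dv(A^ie^i)=\dv v^i$ converge strongly in $H^{-1}$. By (H2) of the Appendix, $d[v]=Ae^\infty$ in $B$. The same holds outside $B$, where the medium does not depend on $i$. This proves the claim.

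\textit{Step 3: conclusion.} Suppose that $\norm{v^i}_\V=1$ and $\LL^iv^i\to0$ along a subsequence. By Steps 1 and 2, $v^i\rightharpoonup0$, so $v^i\to0$ in $L^2$, contradicting \eqref{garding}. Therefore the $\LL^i$ have uniformly bounded inverses for large $i$. By Steps 1 and 2 again, $(\LL^i)^{-1}\LL z\rightharpoonup z$ in $\V$. These fields are complex solutions in $B$, since $\LL z=0$ there. The media are real in $B$, so we may take $z^i$ to be their real parts.
\end{proof}

We shall also use the energy inequality
\begin{equation}\label{cacc}
\int\varphi^2|E|^2\le C\int\big(\varphi^2+|\nabla\varphi|^2\big)|H|^2
\end{equation}
for solutions of \eqref{maxwell2} and smooth cut-off functions $\varphi$. It follows by testing the second equation with $\varphi^2E$ and using the first.

\begin{proof}[Proof of Theorem \ref{realise}]
Let $r_0=R$, and let $r_1<r_2<\dots$, with $r_1>R$ and $r_j\uparrow R_\infty$, be radii of circles from (ii). We construct media $\mathcal M_j$ and solutions $z_{(j)}$ for them in $\RR^2$, $j\ge0$, such that:
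\begin{enumerate}[(a)]
\item $\mathcal M_j$ is air in $B_R$, and is glass with finitely many holes in each annulus $r_{l-1}<r<r_l$, $1\le l\le j$;
\item for $r_j\le r<R_\infty$, $\mathcal M_j$ is smooth with values in $\G$;
\item near and beyond the circle $r=r_{j+1}$, $\mathcal M_j$ and $z_{(j)}$ coincide with the given medium and $z$.
\end{enumerate}
For $j=0$ we take the given medium and $z$.

Suppose that stage $j$ is complete, and write $\mathcal M_j=(A,a)$. Choose $t>0$ such that $r_{j+1}+3t<r_{j+2}$ and $e[z]\ne0$ on the collar $r_{j+1}\le r\le r_{j+1}+3t$. By Lemma \ref{holes}, in the annulus $r_j<r<r_{j+1}$ the medium is a homogenised limit of glass with finitely many holes. Substitute these approximations for $\mathcal M_j$ in that annulus only. Lemma \ref{stable}, with $B=B_{r_{j+1}+3t}$, gives corresponding solutions $z^i$ in $B$, with $H[z^i]\to H[z_{(j)}]$ in $L^2(B)$.

The fields $z^i,w^i,b^i$ are bounded in $H^1(B)$. In the collar the medium is smooth and independent of $i$, and they satisfy
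\[
\dv\big(A(\nabla w^i+z^i)\big)=aw^i,\quad\curl\big(A^{-1}(z^i-\nabla^\perp b^i)\big)=b^i,\quad\dv z^i=aw^i,\quad\curl z^i=b^i .
\]
By interior elliptic estimates, local $H^s$ bounds on the three fields imply local $H^{s+1}$ bounds. Hence $z^i\to z$ with all derivatives on compact subsets of the open collar.

Let $\chi$ be a smooth radial function equal to $1$ for $r\le r_{j+1}+t$ and to $0$ for $r\ge r_{j+1}+2t$. Put
\[
z_{(j+1)}=z_{(j)}+\chi\,(z^i-z_{(j)}).
\]
This is a solution for the substituted medium except where $r_{j+1}+t<r<r_{j+1}+2t$. There, for large $i$, its field $e$ is bounded away from zero, and the error in \eqref{law} tends to zero uniformly. So \eqref{repair} corrects it without leaving $\G$. This defines $\mathcal M_{j+1}$, which satisfies (a)--(c) and equals $\mathcal M_j$ in $B_{r_j}$. By increasing $i$ we also arrange
\[
\norm{H[z_{(j+1)}]-H[z_{(j)}]}_{L^2}\le2^{-j-1}\eta .
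\]

In $B_{R_\infty}$ the media $\mathcal M_j$ converge boundedly and almost everywhere to a holey fibre. The fields $H[z_{(j)}]$ converge in $L^2$. By \eqref{cacc}, the fields $E[z_{(j)}]$ are bounded in $L^2$, so a subsequence converges weakly. All these fields vanish for $r>R_\infty$. Passing to the limit in \eqref{maxwell2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be given by Theorem \ref{clad}, and let $M=\sup_{|r-R|\le2}|U^\air|$. Then $M>0$, by analyticity. We first add the beam to $z$. Let $\chi(x)$ be a fixed smooth function, equal to $1$ near $x=0$ and to $0$ for $x\ge\eta_0/2$. With $a$ the constant of Section \ref{secexact}, define
\[
\hat z=z^\air\ \text{ for }r\le R,\qquad
\hat z=\chi\Big(z^\air+\Big(\frac a{a_1}-1\Big)(r-R)(\dv z^\air)\,\frac yr\Big)\ \text{ for }r\ge R .
\]
At $r=R$, the fields $\hat z$ and $\curl\hat z$ are continuous, while $\dv\hat z$ is multiplied by $a/a_1$. Hence $w[\hat z]$ is continuous too. Interior estimates for the Helmholtz equation give $|\hat z|_2\le CM$ for $0\le x\le\eta_0$.

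Put $z'=C_2Mz+\hat z$. This is a solution except on $0\le x\le\eta_0/2$. There, by (iii),
\[
|d[z']-me[z']|\le CM,\qquad |e[z']|\ge(C_2/C-C)M .
\]
If $C_2$ is a large constant, \eqref{repair} corrects the error with $\norm{\widetilde A-mI}\le\delta$. The resulting medium and $z'$ have properties (i) and (ii), and $\norm{H[z']-\mathbf 1_{B_R}H^\air}_{L^2}^2\le CRM^2$.

Apply Theorem \ref{realise} to $z'$, with $\eta<\min\{M,\norm{H[z']}_{L^2}\}$. We obtain a holey fibre with $R_\infty\le R+2X$ and a non-zero field $U=(E,H)$ which vanishes for $r>R_\infty$. Its magnetic part satisfies \eqref{mainest}.

For the electric part we use \eqref{cacc} twice. First apply it to $U-U^\air$, with $\varphi$ supported in $B_R$ and equal to $1$ on $B_{R-1}$. Then apply it to $U$, with $\varphi=0$ on $B_{R-2}$ and $\varphi=1$ outside $B_{R-1}$. Since $\int_{R-2<r<R}|U^\air|^2\le CRM^2$, estimate \eqref{mainest} follows.
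\end{proof}

\begin{rem}
The two phases play symmetric roles in Lemma \ref{holes}. The cladding may therefore equally consist of circular glass rods in air, the type of geometry considered in \cite{CKS,CK}.
\end{rem}

\section{Graded fibres and the set of lossless frequencies}\label{secfurther}

\subsection{Fibres with a continuous permittivity}

The idea is to let the two phases approach each other as $r\uparrow R_\infty$.

\begin{proof}[Proof of Theorem \ref{graded}]
For $l\ge1$ choose phases $a_1<a_1^l<m<a_0^l<a_0$ with $a_0^l-a_1^l\to0$. Let $\G^l$ and $\mm^l$ be defined by these phases, and let $a^l>m$ solve $\mm^l(a^l)=m$. Choose $\delta_l>0$ such that $(A,a^l)\in\G^l$ whenever $\norm{A-mI}\le\delta_l$. Lemma \ref{high}, applied to $(a^l,m,\delta_l)$, provides parameters which we call those of level $l$. Level $0$ is the original one.

We follow the proof of Theorem \ref{clad}, but change from level $l-1$ to level $l$ at an index $j_l$, where $j_*<j_1<j_2<\dots$. The interval $P_{j_l}$ consists of two consecutive passages from Lemma \ref{high}(ii). The first, at level $l-1$, leads from the slow state to $\rho=1$. The second, at level $l$, leads from $\rho=1$ to the fast state. Near their common endpoint $f=1$, $\dv z=0$, $A=mI$ and $e\ne0$. So the jump of the axial permittivity there has no effect on the solution.

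The first inequality in \eqref{decay} holds at every level, with the same constant $4$. The exponent in the second depends on the levels involved. We can therefore choose $j_l$ successively, and independently of $R$, so large that Lemma \ref{high} applies at level $l$ and that, even if level $l$ were kept for ever, its total length and the bound for $|z|_2$ from $P_{j_l}$ onwards would both be less than $2^{-l}$. As before, the total length is finite and $z$ extends by zero.

Now repeat Section \ref{secholes}, including the circles where the level changes among the circles $r=r_j$. The medium is then smooth on each closed annulus between consecutive circles, which is all that the argument uses. In each annulus use the phases and the set $\G^l$ of its level. In place of glass with holes use the smooth functions of Lemma \ref{holes}, equal to $m$ near each circle $r=r_j$, $j\ge1$, and to $a_1$ near $r=R$.

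The resulting scalar permittivity is smooth for $r<R_\infty$ and tends to $m$ as $r\uparrow R_\infty$. The mode vanishes for $r>R_\infty$, so there we may let the permittivity pass smoothly from $m$ to $a_1$.
\end{proof}

\subsection{Isolation of the lossless frequencies}

\begin{proof}[Proof of Theorem \ref{isolated}]
We return to the variables of \eqref{maxwell}. Let $\epsilon$ be constant outside a disc $B$. A compactly supported mode is analytic outside $\overline B$, so it vanishes there.

If $k=0$, then
\[
\Delta E_3+\omega^2\mu\epsilon E_3=0,\qquad\dv(\epsilon^{-1}\nabla H_3)+\omega^2\mu H_3=0 .
\]
By (U2) of the Appendix $E_3=H_3=0$, and then \eqref{maxwell} gives $U=0$. This proves the first assertion.

Embed $\overline B$ in a large flat torus $\TT$, put $\dv_k=(\partial_1,\partial_2,\ii k)\,\cdot\,$, and consider the forms
\[
\mathfrak t_k(H)=\int_\TT\epsilon^{-1}|\curl_kH|^2+|\dv_kH|^2,\qquad H\in H^1(\TT;\CC^3),\quad k\in\RR .
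\]
They are comparable to $\int|\nabla H|^2+k^2|H|^2$ and are polynomial in $k$. So they define a self-adjoint holomorphic family of type (B) with compact resolvent. By \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}, there are eigenvalues $\lambda_j(k)$ and a corresponding orthonormal basis $H_j(k)$, all real analytic on the whole of $\RR$. Differentiating the form gives $|\lambda_j'|\le C(1+\lambda_j)$. Hence only finitely many of the graphs of the $\lambda_j$ meet a given bounded set.

If $(\omega,k)\in\Sigma$, the magnetic field of the mode has $\dv_kH=0$ and $\curl_kH\in L^2$. So it is an eigenfunction with eigenvalue $\omega^2\mu$, and it vanishes on $\TT\setminus B$.

Suppose that distinct points $(\omega_i,k_i)\in\Sigma$ converge. After passing to a subsequence, the $k_i$ are distinct, $\omega_i^2\mu=\lambda(k_i)$ for a single branch $\lambda$, and every branch that meets $\lambda$ at some $k_i$ coincides with it identically. Let $H_1,\dots,H_N$ be the eigenfunctions of the branches identical to $\lambda$. The function
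\[
k\longmapsto\det\Big(\int_{\TT\setminus B}H_j(k)\cdot\overline{H_l(k)}\Big)_{j,l=1}^N
\]
is real analytic on $\RR$ and vanishes at every $k_i$. It therefore vanishes at $k=0$. Thus $\mathfrak t_0$ has an eigenfunction $H\ne0$ which vanishes outside $B$.

If $\lambda(0)=0$, then $H$ is constant, which is impossible. Otherwise, testing with gradients gives $-\Delta\dv_0H=\lambda(0)\dv_0H$. So $\dv_0H$ is analytic, and hence zero. Then $H$ is the magnetic field of a compactly supported mode with $k=0$, contradicting the first assertion.
\end{proof}

\section{Appendix}

We collect the known results used above. On a bounded open set in $\RR^2$, $H$-convergence of symmetric matrix functions lying between $a_1I$ and $a_0I$ has the following properties; see \cite[Chapters 1 and 2]{Allaire} and \cite{Tartar}.

\begin{enumerate}
\item[(H1)] It is sequentially compact, local and metrisable, and it is implied by convergence in $L^1$.
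\item[(H2)] Suppose that $A^i$ $H$-converges to $A$, that $e^i\rightharpoonup e$ and $A^ie^i\rightharpoonup d$ in $L^2$, and that $\curl e^i$ and $\dv(A^ie^i)$ converge strongly in $H^{-1}_{\rm loc}$. Then $d=Ae$.
\item[(H3)] (Lurie--Cherkaev, Murat--Tartar; \cite[Theorems 2.1.2 and 2.2.13]{Allaire}.) Let $(A,a)$ be a medium such that, almost everywhere, $a_1<a<a_0$, the eigenvalues of $A$ lie in $[a^*,a]$, and \eqref{gclosure} holds with non-strict inequalities. Then there are functions $a^i$ with values in $\{a_0,a_1\}$ such that $a^iI$ $H$-converges to $A$ and $a^i\to a$ weakly-$*$ in $L^\infty$.
\end{enumerate}

We also use two unique continuation theorems.

\begin{enumerate}
\item[(U1)] A solution in $H_{\rm loc}(\curl)$ of the time-harmonic Maxwell system, with real, symmetric, uniformly positive Lipschitz coefficients in a domain of $\RR^3$, is zero if it vanishes on a non-empty open set \cite{NW}. The same follows for piecewise smooth media, cf.\ \cite{BCT}. Indeed, if the field vanishes on one side of an interface, the coefficients there can be replaced locally by a smooth extension of those on the other side.
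\item[(U2)] In a plane domain, an $H^1_{\rm loc}$ solution of $\dv(c_1\nabla v)+c_2v=0$, with real $c_1,c_2\in L^\infty$ and $\inf c_1>0$, is zero if it vanishes on a non-empty open set \cite{Ale}.
\end{enumerate}

The form of (H3) needed in Sections \ref{secholes} and \ref{secfurther} is the following.

\begin{lem}\label{holes}
Let $(A,a)$ be a medium with values in $\G$ on an open annulus. The functions $a^i$ in (H3) can be chosen so that each set $\{a^i=a_1\}$ is a finite union of discs whose closures are disjoint and lie in the annulus. Alternatively, they can be replaced by smooth functions with values in $[a_1,a_0]$ which equal prescribed constants from this interval near the two boundary circles.
\end{lem}
\begin{proof}
A measurable subset of the annulus differs in arbitrarily small measure from an open subset. By Vitali's covering theorem, an open subset differs in arbitrarily small measure from a finite union of disjoint closed discs contained in it. So every function given by (H3) is an $L^1$ limit of functions of the first kind. By mollification and a cut-off near the boundary, it is also an $L^1$ limit of functions of the second kind. Both $H$-convergence and weak-$*$ convergence are metrisable on the bounded sets in question, so a diagonal sequence has the required properties.
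\end{proof}

\end{document}
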